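\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\cY{\mathcal{Y}}
\def\fuk{\mathcal{F}uk}
\def\w{\omega}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{A direct proof of mirror symmetry for special isogenous tori}
\author{Claude}
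\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wu's theorem that the split-closed derived Fukaya category of a special isogenous torus is equivalent to the derived category of its mirror abelian variety. The only holomorphic curves counted explicitly are triangles with boundary on three affine planes. Full faithfulness follows from rank two local systems and duality, and split generation from the K\"unneth formula for Floer cohomology groups. The proof uses no earlier case of mirror symmetry, no open-closed map and no computation of higher products.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a direct proof of homological mirror symmetry for the special isogenous tori introduced by Wu \cite{Wu}. Let $\Lambda$ be the Novikov field over $\C$, with parameter $q$. A lattice $\Gamma\subset\R^n$ of full rank determines a symplectic torus and a rigid analytic torus
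$$M_\Gamma=\Big(\R^n/\Gamma\times\R^n/\Z^n,\ \w=\sum ds_i\wedge dt_i\Big),\qquad A_\Gamma=(\Lambda^*)^n/q^\Gamma,$$
where $q^\gamma=(q^{\gamma_1},\dots,q^{\gamma_n})$. Given $\bar\alpha\in\R_{>0}^n$ and an integer $l\ge1$, let $\Gamma^{\bar\alpha}_l$ be the lattice spanned by $\alpha_1e_1,\dots,\alpha_ne_n$ and $\bar\alpha/l$. When $\Gamma$ is a direct sum of such lattices, $M_\Gamma$ and $A_\Gamma$ are the \textit{special isogenous tori} $T(\bar\alpha)_{\bar l}$ and $A(\bar\alpha)_{\bar l}$. The main theorem of \cite{Wu} is the following.

\begin{thm}[{\cite[Theorem 1.4]{Wu}}]\label{t:mirror}
There is an equivalence of $\Lambda$-linear triangulated categories $D^\pi\fuk(T(\bar\alpha)_{\bar l})\simeq D^b(A(\bar\alpha)_{\bar l})$.
\end{thm}

Wu starts from mirror symmetry for products of two-tori, which Abouzaid and Smith \cite{AS10} deduce from the case of an elliptic curve using $A_\infty$-functors defined by quilts. He then descends along a finite covering, by means of an equivariant Fukaya category and an equivariant form of Abouzaid's generation criterion \cite{Ab10}.

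There are two other approaches. Abouzaid \cite{Ab21} proved that the family Floer functor is fully faithful, and for tori this leads to an equivalence (see \cite[Section 1.1]{ACLL}). Alternatively, one can compare the $A_\infty$-structures on the two sides, following Fukaya \cite{Fu02} or Kontsevich--Soibelman \cite{KS01}, and then appeal to automatic generation \cite{PS15,Ga16,Sa17}, which rests on open-closed maps. For elliptic curves there is also a recent proof by localization, due to Rho \cite{Rh26}.

The ordinary product is much more accessible: triangles between linear Lagrangians reproduce the multiplication of theta functions \cite{PZ98,Fu02,AZ06,ACLL}. By itself this does not identify the derived categories. Polishchuk \cite{Po03} proved a uniqueness theorem for $A_\infty$-structures aimed at this gap, but it assumes $H^p(\cO)=0$ for $0<p<n$, which fails for abelian varieties of dimension $n\ge2$. We show that the triangle count does suffice, once one side of the triangle is allowed to carry a local system.

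Call a symmetric positive definite matrix $B$ with $B\Gamma\subset\Z^n$ a \textit{polarization} of $\Gamma$. It determines Lagrangian sections
$$L_k=\{t=-kBs\}\subset M_\Gamma,\qquad k\in\Z,$$
and an ample line bundle $\cL$ on $A_\Gamma$. The lattice $\Gamma_l^{\bar\alpha}$ is polarized by $\operatorname{diag}(l/\alpha_i)$, and we use nothing else about it.

\begin{thm}[Theorems \ref{t:ff} and \ref{t:gen}]\label{t:general}
Let $\Gamma$ be a polarized lattice. Then the $L_k$ split generate $\fuk(M_\Gamma)$, and there is a $\Lambda$-linear exact equivalence $\Theta:D^\pi\fuk(M_\Gamma)\to D^b(A_\Gamma)$ with $\Theta(L_k)\cong\cL^k$.
\end{thm}

This generality is also within the scope of \cite{Ab21}; our contribution is the proof. It has three steps.

\begin{enumerate}
\item For $i<j$ the complexes $CF^*(L_i,L_j)$ lie in degree zero and form the homogeneous coordinate ring of $A_\Gamma$. Sheafifying $\bigoplus_dCF^*(L_{-d},-)$ defines $\Theta$.
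\item Rank two unipotent local systems on $L_k$ show that the image of $HF^1(L_k,L_k)$ is all of $H^1(\cO)$. Since $H^1(\cO)$ generates $H^*(\cO)$, duality and a dimension count make $\Theta$ fully faithful on the $L_k$.
\item It follows formally that a connected Lagrangian is either split generated by the $L_k$ or orthogonal to them. Applied to the diagonal in the square of the torus, this dichotomy rules out the second case.
\end{enumerate}

Several of the ideas come from earlier work. Recovering the mirror from a ring of Lagrangian sections is Seidel's proposal, carried out for tori in \cite{Za05,AZ06}. Unipotent local systems were matched with unipotent bundles on elliptic curves in \cite{PZ98}. Testing a functor on first order deformations is familiar from Fourier--Mukai theory \cite{Br99}, and so is the splitting argument behind the dichotomy \cite{BKR01}. The idea of proving generation by applying mirror symmetry to the square of the torus is due to Abouzaid and Smith. The dichotomy lets us carry it out with Floer cohomology groups alone.

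The equivariant results of \cite{Wu} are not needed, and we do not reprove them. For completeness we include Wu's application, with a coordinate-free version of his argument.

\begin{cor}[{\cite[Theorem 1.5]{Wu}}]\label{c:distinguish}
The $\Lambda$-linear triangulated category $D^\pi\fuk$ is a complete symplectomorphism invariant of special isogenous tori.
\end{cor}

\textbf{Notation:} We fix a polarized lattice $(\Gamma,B)$ and write
\begin{itemize}
\item $M=M_\Gamma$, $A=A_\Gamma$, and $Q(m)=\frac12\,m\cdot B^{-1}m$ for $m\in\R^n$;
\item $\Lambda=\{\sum a_iq^{\lambda_i}: a_i\in\C,\ \lambda_i\in\R,\ \lambda_i\to+\infty\}$, with valuation $\val$;
\item $\Hom^*(X,Y)=\bigoplus_p\Hom(X,Y[p])$ in a triangulated category.
\end{itemize}

\textbf{Standing Assumption:} Fukaya categories are defined over $\Lambda$ and are $\Z$-graded by a constant complex volume form. An object, or \textit{brane}, is a closed connected embedded Lagrangian $K$ with a grading, a spin structure, and a compatible almost complex structure $J_K$ for which $K$ bounds no nonconstant holomorphic disk.

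This covers the objects allowed in \cite{Wu}: a graded monotone Lagrangian bounds only disks of area zero, and a disconnected Lagrangian is the direct sum of its components. By Theorem \ref{t:general}, any smaller class of objects containing the $L_k$ gives the same derived category.

\section{Algebraic Preliminaries}

\subsection{Reminder on abelian varieties}

For $d\in\Z$ and a representation $\rho:\Gamma\to GL_r(\Lambda)$, consider the $\Lambda^r$-valued analytic functions, on $q^\Gamma$-invariant admissible open subsets of $(\Lambda^*)^n$, which satisfy
\begin{equation}\label{e:auto}
f(z)=q^{dQ(B\gamma)}\,z^{dB\gamma}\,\rho(\gamma)f(q^\gamma z),\qquad\gamma\in\Gamma.
\end{equation}
They are the sections of a vector bundle $\cL^d\otimes\cU_\rho$ on $A$. Here $\cL$ is the case where $d=1$ and $\rho$ is trivial of rank one, and $\cU_\rho$ is the case $d=0$. Since $B$ is positive definite, $A$ is an abelian variety and $\cL$ is ample \cite[Sections 6.5--6.6]{FP04}. By rigid GAGA we need not distinguish between analytic and algebraic coherent sheaves on $A$, or between their cohomology groups.

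Put $R=\bigoplus_{d\ge0}H^0(A,\cL^d)$. We regard $D^b(A)$ as the full subcategory of $D(\QCoh A)$ formed by the complexes with bounded coherent cohomology, and use the following general facts.

\begin{itemize}
\item[(A1)] The canonical bundle of $A$ is trivial, $H^p(A,\cL^d)=0$ for $p,d>0$, and $H^*(A,\cO)$ is the exterior algebra on the $n$-dimensional space $H^1(A,\cO)$ \cite[\S\S4, 13, 16]{Mu70}.
\item[(A2)] $A=\Proj R$. Sheafification of graded $R$-modules is exact, depends only on the components of large degree, and takes $\bigoplus_dH^0(A,\cE\otimes\cL^d)$ to $\cE$ for every coherent sheaf $\cE$. This holds for any ample line bundle on a projective variety.
\item[(A3)] The powers of $\cL$ split generate $D^b(A)$ \cite[Theorem 4]{Or09}.
\item[(A4)] Let $H$ be a contravariant $\Lambda$-linear cohomological functor from $D^b(A)$ to vector spaces, with $\sum_p\dim H(X[p])<\infty$ for all $X$. Then $H$ is representable \cite[Theorem 1.1]{BV03}.
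\end{itemize}

\subsection{Theta functions and unipotent bundles}

\begin{lem}\label{l:theta}
Let $d>0$ and $\rho:\Gamma\to GL_r(\C)$. The formula $\theta_a=\sum_ma(m)q^{Q(m)/d}z^m$ identifies $H^0(A,\cL^d\otimes\cU_\rho)$ with
$$V_d(\rho)=\{a:\Z^n\to\Lambda^r\ :\ a(m+dB\gamma)=\rho(\gamma)a(m)\text{ for all }m\in\Z^n,\ \gamma\in\Gamma\}.$$
For $a\in V_d(1)$ and $b\in V_e(\rho)$ with $d,e>0$, the product $\theta_b\theta_a$ corresponds to the function
\begin{equation}\label{e:product}
p\longmapsto\sum_{m\in\Z^n}q^{\frac{Q(m)}d+\frac{Q(p-m)}e-\frac{Q(p)}{d+e}}\,a(m)\,b(p-m)
\end{equation}
in $V_{d+e}(\rho)$.
\end{lem}

\begin{proof}
An analytic function on $(\Lambda^*)^n$ is an everywhere convergent Laurent series, which we may write as $\theta_a$. Since
$$Q(m+dB\gamma)/d=Q(m)/d+m\cdot\gamma+dQ(B\gamma),$$
comparing coefficients turns \eqref{e:auto} into the condition $a\in V_d(\rho)$. Conversely, if $a\in V_d(\rho)$ then $\val a(m)$ is bounded below, because $\Z^n/dB\Gamma$ is finite and $\rho$ has complex entries. As $Q$ is positive definite, $\theta_a$ converges everywhere. Formula \eqref{e:product} is multiplication of Laurent series.
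\end{proof}

For an additive homomorphism $\chi:\Gamma\to\Lambda$, put $\rho_\chi=\left(\begin{smallmatrix}1&\chi\\0&1\end{smallmatrix}\right)$. Let $\epsilon(\chi)\in H^1(A,\cO)$ be the class of the extension
\begin{equation}\label{e:ext}
0\to\cO\to\cU_{\rho_\chi}\to\cO\to0.
\end{equation}

\begin{lem}\label{l:span}
The classes $\epsilon(\chi)$ with $\chi\in\Hom(\Gamma,\C)$ span $H^1(A,\cO)$ over $\Lambda$.
\end{lem}

\begin{proof}
The map $\epsilon:\Hom(\Gamma,\Lambda)\to H^1(A,\cO)$ is $\Lambda$-linear, since a \v Cech cocycle for $\epsilon(\chi)$ is obtained by applying $\chi$ to the transition functions of the covering $(\Lambda^*)^n\to A$. If $\epsilon(\chi)=0$, then $\cU_{\rho_\chi}$ has a section $(h,1)$, and $h(z)=h(q^\gamma z)+\chi(\gamma)$. The constant Laurent coefficient of this equation gives $\chi=0$. So $\epsilon$ is an injection between spaces of dimension $n$, hence a bijection. Its source is spanned by $\Hom(\Gamma,\C)$.
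\end{proof}

\subsection{From $A_\infty$-modules to sheaves}

Let $R_+=\bigoplus_{d>0}R_d$, viewed as a non-unital algebra in cohomological degree zero. Let $N=\bigoplus_{d\in\Z}N_d$ be a right $A_\infty$-module over $R_+$ whose operations respect the internal grading $d$. The bar construction (see \cite{Ke01}) replaces $N$ by a complex of ordinary graded $R$-modules
$$\beta N=\bigoplus_{r\ge0}N\otimes R_+[1]^{\otimes r}\otimes R.$$
The differential of $x\otimes a_1\otimes\dots\otimes a_r\otimes a_{r+1}$ is the usual signed sum of the terms obtained by applying a module operation to $(x,a_1,\dots,a_i)$, $0\le i\le r$, or by multiplying $a_i$ and $a_{i+1}$, $1\le i\le r$. Morphisms of modules act on initial segments in the same way, and this makes $\beta$ a dg functor.

\begin{lem}\label{l:bar}
The map $x\mapsto x\otimes1$ induces a natural isomorphism $H^*(N)\cong H^*(\beta N)$ of graded $R$-modules.
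\end{lem}

\begin{proof}
In $\beta N/(N\otimes1)$, the tensors whose last factor lies in $R_+$ span a subcomplex. Those whose last factor is $1$ span a complement. The component of the differential from the complement to the subcomplex deletes the final $1$, up to sign, and is bijective. So the quotient is the cone of an isomorphism, and is acyclic. For a cocycle $x$ and $a\in R_+$, the differential of $x\otimes a\otimes1$ is $\pm(xa\otimes1-x\otimes a)$, which gives $R$-linearity.
\end{proof}

\section{Floer theory on a linear torus}

\subsection{Review of the Fukaya category}

We use the construction of \cite[Chapter II]{Se08}, weighting a polygon $u$ by $q^{\w(u)}$ and requiring the almost complex structure to equal $J_K$ along each boundary component labelled by $K$. There is then no disk bubbling, and $\pi_2(M)=0$ excludes sphere bubbling; compare \cite[Section 3]{AS10}. Up to quasi-isomorphism, the result is independent of the perturbation data.

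Write $\operatorname{mod}\fuk(M)$ for the dg category of cohomologically unital right modules. By the Yoneda embedding, $D^\pi\fuk(M)$ is the subcategory of $H^0(\operatorname{mod}\fuk(M))$ split generated by the branes. It is idempotent complete, its spaces $\Hom^*$ are finite dimensional, and $\Hom^*(K,K')=HF^*(K,K')$ for branes.

Let $\sigma(s,t)=(s,-t)$. This involution of $M$ is antisymplectic, so the twisted diagonal
$$\Delta=\{(\sigma x,x):x\in M\}\subset M\times M$$
is a linear Lagrangian torus for $\w\oplus\w$. We need four standard properties of Floer cohomology.

\begin{itemize}
\item[(F1)] $HF^*(K,K)\cong H^*(K;\Lambda)$ as graded vector spaces.
\item[(F2)] The product $HF^{n-p}(K',K)\otimes HF^p(K,K')\to HF^n(K,K)\cong\Lambda$ is a perfect pairing.
\item[(F3)] $HF^*(K_0\times K_1,K_0'\times K_1')\cong HF^*(K_0,K_0')\otimes HF^*(K_1,K_1')$ as vector spaces.
\item[(F4)] For each brane $K$, there are brane structures on $\Delta$ and $\sigma K$ such that $HF^*(\Delta,\sigma K\times K)\cong HF^*(K,K)$ as vector spaces.
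\end{itemize}

The first two are the PSS isomorphism and Poincar\'e duality \cite[Sections 8c, 12e]{Se08}; in the absence of bubbles they are proved as in the exact case. For (F3), use split Floer data, for which a rigid strip is stationary in one of the two factors. For (F4), fold a strip $u:\R\times[-1,1]\to M$ into
$$(x,y)\longmapsto\big(\sigma u(x,-y),\,u(x,y)\big),\qquad 0\le y\le1,$$
and fold the Floer datum with it. This change of variables identifies generators, trajectories, areas and linearized operators. For orientations see \cite{WW15,Fu17}; no background class occurs, because $TM$ is trivial. It will not matter which brane structures appear in (F4).

\subsection{Lagrangian sections and triangles}

The coordinates $w=B^{1/2}s+\sqrt{-1}\,B^{-1/2}t$ identify the universal cover of $M$ with the standard symplectic $\C^n$. Let $J_0$ be the resulting complex structure. The tangent spaces of $L_k$ are all equal to
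$$\lambda_k=e^{\pi\sqrt{-1}\,\phi_k}\,\R^n,\qquad\phi_k=-\tfrac1\pi\arctan k.$$
We make $L_k$ a brane using the grading $n\phi_k$, the spin structure of the framing given by the coordinates $s$, and $J_{L_k}=J_0$. For pairs and triples of sections with strictly increasing indices, we use $J_0$ and no Hamiltonian perturbation. Strips then lift to strips between two transverse affine planes, so they have area zero and are constant. Triangles are shown to be regular below. All remaining data are chosen generically and consistently.

A representation $\rho:\Gamma\to GL_r(\C)$ defines a local system on $L_k\cong\R^n/\Gamma$, whose sections satisfy $a(s+\gamma)=\rho(\gamma)a(s)$. Twisting the Yoneda module $\cY_k$ of $L_k$ by it gives a module
$$\cY_{k,\rho}=CF^*(-,(L_k,\rho)).$$
Its operations count the same polygons as those of $\cY_k$, weighted by parallel transport along the last boundary component. They converge because $\rho$ has complex entries. A map of representations induces a strict map of modules, and $\rho\mapsto\cY_{k,\rho}$ is exact. We use these only as modules, so no objects are added to $\fuk(M)$.

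The next statement is the theta function computation of \cite{PZ98,Fu02}, in the form we need.

\begin{prop}\label{p:triangles}
For $i<j$, the complex $CF^*(L_i,(L_j,\rho))$ is concentrated in degree zero. There are isomorphisms
$$CF^0(L_i,(L_j,\rho))\cong H^0(A,\cL^{j-i}\otimes\cU_\rho),$$
natural in $\rho$, under which the product
$$\mu^2:CF^0(L_j,(L_k,\rho))\otimes CF^0(L_i,L_j)\to CF^0(L_i,(L_k,\rho)),\qquad i<j<k,$$
is multiplication of sections.
\end{prop}

\begin{proof}
Put $d=j-i$ and $e=k-j$.

$\bullet$ \textit{Generators.} The sections $L_i$ and $L_j$ are transverse. As $-1<\phi_j-\phi_i<0$, each intersection point has degree $n(\lfloor\phi_j-\phi_i\rfloor+1)=0$; see \cite[Section 11]{Se08} for the conventions on indices and orientations. On the universal cover $\R^n$ of $L_j$, the intersection points are $s=B^{-1}m/d$ with $m\in\Z^n$, and $\gamma\in\Gamma$ acts on their labels by $m\mapsto m+dB\gamma$. Once orientation lines are trivialized, a Floer cochain is therefore an element of $V_d(\rho)$. By Lemma \ref{l:theta}, it remains to show that $\mu^2$ is given by \eqref{e:product}.

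$\bullet$ \textit{Triangles.} The lifts of $L_j$ to $\C^n$ are the planes $\wt L_j^m=\{t=m-jBs\}$, $m\in\Z^n$. A triangle whose output is labelled by $p$ has a unique lift with output $\wt L_i^0\cap\wt L_k^p$. Its middle side lies on $\wt L_j^m$ for a unique $m$, and its inputs then have labels $m$ and $p-m$. We claim that each $m$ occurs for exactly one holomorphic triangle, and that this triangle is regular.

Let $D$ be the standard operator $\bar\partial$ on $\C^n$-valued functions on the disk with three strip-like ends, with boundary conditions $\lambda_i,\lambda_j,\lambda_k$ and the usual Sobolev completions. Its index is zero, because all three corners have degree zero. An element of its kernel has area zero by Stokes' theorem, since the radial primitive of $\w$ vanishes on linear Lagrangian subspaces. Such an element is constant, hence zero. Thus $D$ is invertible.

Choose any smooth map $u_0$ with boundary on the three given planes which is constant near the punctures. The holomorphic triangles are the maps $u_0+\xi$ with $D\xi=-\bar\partial u_0$. So there is exactly one, and its linearized operator is $D$. This proves the claim.

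$\bullet$ \textit{Weights.} The three planes are the graphs of the differentials of
$$h_i=-\tfrac i2\,s\cdot Bs,\qquad h_j=m\cdot s-\tfrac j2\,s\cdot Bs,\qquad h_k=p\cdot s-\tfrac k2\,s\cdot Bs.$$
The corners lie over the critical points of the differences of these functions. Writing $\operatorname{cv}$ for the critical value, the area of the triangle is
$$-\oint t\cdot ds=\operatorname{cv}(h_j-h_i)+\operatorname{cv}(h_k-h_j)-\operatorname{cv}(h_k-h_i)=\frac{Q(m)}d+\frac{Q(p-m)}e-\frac{Q(p)}{d+e}.$$
Parallel transport is the identity on the universal cover of $L_k$. Up to sign, the triangle thus contributes the $m$-th term of \eqref{e:product}.

$\bullet$ \textit{Signs.} The brane structures are translation invariant. Hence the orientation line of a corner depends only on the pair of linear branes meeting there, and the sign of a triangle depends only on $D$ and the trivializations of these lines. The linear branes $\lambda_i$ are defined for all real $i$ and vary continuously, and $D$ is invertible for all real $i<j<k$. Trivialize the orientation lines continuously over the convex set $\{i<j\}\subset\R^2$. The sign is then constant on the connected set $\{i<j<k\}\subset\R^3$. Reversing all trivializations multiplies it by $(-1)^3$, so we may take it to be $+1$.
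\end{proof}

\section{The mirror functor and split generation}

Let $\cS\subset D^\pi\fuk(M)$ be the triangulated subcategory split generated by the $L_k$.

\subsection{The mirror functor}

Consider $\mu^r$ on a sequence of sections with strictly increasing indices. By Proposition \ref{p:triangles}, it vanishes for degree reasons unless $r=2$, and $\mu^2$ is the product of $R_+$. Therefore, for any $\fuk(M)$-module $\cM$, the operations along such sequences make
$$N(\cM)=\bigoplus_{d\in\Z}\cM(L_{-d})$$
a graded $A_\infty$-module over $R_+$. Define $\Theta(\cM)$ to be the sheafification of $\beta N(\cM)$. This is a composite of dg functors, so it induces an exact functor
$$\Theta:H^0(\operatorname{mod}\fuk(M))\longrightarrow D(\QCoh A).$$
By Lemma \ref{l:bar}, the cohomology sheaves of $\Theta(\cM)$ are the sheafifications of the $R$-modules $H^p(N(\cM))$. In internal degrees $d>-k$, Proposition \ref{p:triangles} identifies $N(\cY_{k,\rho})$ with the module $\bigoplus_dH^0(A,\cL^{k+d}\otimes\cU_\rho)$, placed in cohomological degree zero. So (A2) gives
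\begin{equation}\label{e:image}
\Theta(\cY_{k,\rho})\cong\cL^k\otimes\cU_\rho,\qquad\text{naturally in }\rho.
\end{equation}
In particular $\Theta(L_k)\cong\cL^k$.

\begin{thm}\label{t:ff}
$\Theta$ restricts to an equivalence $\cS\to D^b(A)$.
\end{thm}

\begin{proof}
We first show that the algebra homomorphism
\begin{equation}\label{e:endo}
\Theta:HF^*(L_k,L_k)\longrightarrow\Ext^*(\cL^k,\cL^k)=H^*(A,\cO)
\end{equation}
is bijective. For $\chi\in\Hom(\Gamma,\C)$, the short exact sequence of modules
$$0\to\cY_k\to\cY_{k,\rho_\chi}\to\cY_k\to0$$
gives an exact triangle. Its connecting morphism $\cY_k\to\cY_k[1]$ is an element of $HF^1(L_k,L_k)$, by the Yoneda lemma. By \eqref{e:image}, $\Theta$ takes the sequence to \eqref{e:ext} tensored with $\cL^k$, so it takes the connecting morphism to $\pm\epsilon(\chi)$. By Lemma \ref{l:span}, the image of \eqref{e:endo} contains $H^1(A,\cO)$, and by (A1) the map is onto. Both sides have dimension $2^n$, by (F1) and (A1), so it is bijective.

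Next consider
\begin{equation}\label{e:hom}
\Theta:HF^*(L_i,L_j)\longrightarrow\Ext^*(\cL^i,\cL^j),\qquad i\ne j.
\end{equation}
If $x\ne0$ is homogeneous, (F2) provides $y$ with $yx\ne0$ in $HF^n(L_i,L_i)$. Then $\Theta(y)\Theta(x)\neq0$ by the first step, so \eqref{e:hom} is injective. For $i<j$, its two sides have the same dimension by Proposition \ref{p:triangles} and (A1). For $i>j$, the same follows from (F2) and Serre duality. Hence \eqref{e:hom} is bijective.

By the five lemma and passage to summands, $\Theta$ is fully faithful on $\cS$. Since $\cS$ is idempotent complete, its essential image is the subcategory split generated by the $\cL^k$. This is $D^b(A)$ by (A3).
\end{proof}

\subsection{Split generation}

\begin{lem}\label{l:dichotomy}
If a brane $K$ satisfies $HF^*(L_k,K)\ne0$ for some $k$, then $K\in\cS$.
\end{lem}

\begin{proof}
By Theorem \ref{t:ff} and (A4), the restriction of $\Hom(-,K)$ to $\cS$ is represented by an object $P\in\cS$, which is nonzero by hypothesis. Complete the universal morphism to an exact triangle
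$$P\to K\to C\to P[1].$$
Then $\Hom^*(L_j,C)=0$ for all $j$.

Composition into $HF^n(L_j,L_j)\cong\Lambda$ defines a morphism
$$\Hom(X,L_j[n])\longrightarrow\Hom(L_j,X)^\vee$$
of cohomological functors of $X$. By (F2) it is bijective when $X$ is a shift of a brane, and hence for every $X\in D^\pi\fuk(M)$. It follows that $\Hom^*(C,L_j)=0$ for all $j$. So the morphism $C\to P[1]$ vanishes, and $K\cong P\oplus C$. But $K$ is connected, so $\Hom(K,K)=\Lambda$ by (F1). Therefore $C=0$.
\end{proof}

\begin{thm}\label{t:gen}
$\cS=D^\pi\fuk(M)$.
\end{thm}

\begin{proof}
Everything so far holds for every polarized lattice. In particular, Lemma \ref{l:dichotomy} holds for $(\Gamma\oplus\Gamma,B\oplus B)$, whose torus is $M\times M$ and whose sections are the branes $L_k\times L_k$.

Let $K$ be a brane in $M$, and give $\Delta$ and $\sigma K$ brane structures as in (F4). The linear tori $L_1\times L_1$ and $\Delta$ meet at the origin. They are transverse, because the equations $t=Bs$ and $t=-Bs$ have no nonzero common solution in $\R^{2n}$. Their tangent spaces and gradings are constant, so all intersection points have the same degree. Thus $HF^*(L_1\times L_1,\Delta)\ne0$, and by Lemma \ref{l:dichotomy} the $L_k\times L_k$ split generate $\Delta$.

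On the other hand, $HF^*(\Delta,\sigma K\times K)\ne0$ by (F4) and (F1). Hence for some $k$ we have, using (F3),
$$0\ne HF^*(L_k\times L_k,\sigma K\times K)\cong HF^*(L_k,\sigma K)\otimes HF^*(L_k,K).$$
So $HF^*(L_k,K)\ne0$, and Lemma \ref{l:dichotomy}, now applied to $M$, gives $K\in\cS$.
\end{proof}

Theorems \ref{t:ff} and \ref{t:gen} together prove Theorem \ref{t:general}.

\section{Applications to special isogenous tori}

\subsection{Homological mirror symmetry}

\begin{proof}[Proof of Theorem \ref{t:mirror}]
The positive diagonal matrix $B=\operatorname{diag}(l/\alpha_1,\dots,l/\alpha_n)$ takes $\alpha_ie_i$ to $le_i$ and $\bar\alpha/l$ to $(1,\dots,1)$. So it polarizes $\Gamma_l^{\bar\alpha}$. A direct sum of polarized lattices is polarized by the block sum of the matrices, and Theorem \ref{t:general} applies.
\end{proof}

\subsection{Recovering the symplectic torus}

As in \cite{Wu}, Corollary \ref{c:distinguish} requires two further results on abelian varieties.

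\begin{itemize}
\item Define $\eta_A:A\times\wh A\to\wh A\times A$ by $\eta_A(x,\xi)=(-\xi,x)$. If $D^b(A)\simeq D^b(A')$, then there is an isomorphism $f:A\times\wh A\to A'\times\wh{A'}$ which is isometric, meaning that $\wh f\,\eta_{A'}f=\eta_A$ \cite{Or02}.
\item Let $X=\Hom(\Xi,\Lambda^*)/\Pi$ be an abelian variety with character lattice $\Xi$ and period lattice $\Pi$. Then $\wh X=\Hom(\Pi,\Lambda^*)/\Xi$. A homomorphism of such varieties lifts uniquely to the covering tori. It thus acts covariantly on periods and contravariantly on characters, and dualizing exchanges the two actions \cite{Ge70}, \cite[Section 2]{BL91}.
\end{itemize}

\begin{proof}[Proof of Corollary \ref{c:distinguish}]
A homomorphism $\eta:X\to\wh X$ gives a map $\eta_*:\Pi\to\Xi$, and so a real bilinear form $b_\eta(x,y)=\val\big((\eta_*x)(y)\big)$ on $\Pi$. These forms satisfy $b_{\wh f\eta f}=f^*b_\eta$. For $X=A_\Gamma\times\wh{A_\Gamma}$, the period lattice is $\Gamma\oplus\Z^n=H_1(M_\Gamma;\Z)$, and
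$$b_{\eta_A}\big((\gamma,\nu),(\gamma',\nu')\big)=\gamma\cdot\nu'-\nu\cdot\gamma'$$
is the form $\w$.

Suppose that the special isogenous tori $M_\Gamma$ and $M_{\Gamma'}$ have equivalent derived Fukaya categories. By Theorem \ref{t:mirror} there is an isometric $f$ as above. It induces an isomorphism $H_1(M_\Gamma;\Z)\to H_1(M_{\Gamma'};\Z)$ preserving $\w$, that is, a linear symplectomorphism.

Conversely, the action of any symplectomorphism on $H_1$ defines a linear one. A linear symplectomorphism respects the gradings given by constant volume forms, so it identifies the Fukaya categories.
\end{proof}

\end{document}
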